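\documentclass[final,3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}

\title{Minimal Lagrangian surfaces with Legendrian boundary and arbitrary contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the annulus type minimal Lagrangian surfaces in $\B^4$ with Legendrian boundary on $\Sp^3$, with no assumption on the contact angle. Up to finite coverings, they are the Lagrangian catenoids and countably many one-parameter families given explicitly by theta functions. Exactly one of the new families is embedded. We also show that every compact connected orientable surface with boundary has a minimal Lagrangian immersion with Legendrian boundary, and we construct an embedded example of genus one whose boundary is connected. For constant contact angle, only disks and annuli occur.
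\end{abstract}

\begin{keyword}
Minimal Lagrangian surface \sep Legendrian boundary \sep Lagrangian catenoid \sep Lam\'e equation
\MSC[2020] 53C24 \sep 53C42 \sep 53D12
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $J$ be an orthogonal complex structure on $\R^4$ and let $\B^4$ be the closed unit ball. By a surface in $\B^4$ we mean a smooth immersion $X:\Sigma\to\B^4$ of a compact connected surface with nonempty boundary, such that $X(\partial\Sigma)\subset\Sp^3$. It is Lagrangian if $JT\Sigma=T^\bot\Sigma$, and its boundary is Legendrian if $JX\perp T\partial\Sigma$. Two surfaces are congruent if, up to reparametrization, they differ by a linear isometry commuting with $J$.

For a Lagrangian surface with Legendrian boundary, the outward unit conormal can be written as
\[
\nu=\sin\theta\,X+\cos\theta\,JX .
\]
This was noticed by Li, Wang and Weng \cite{LWW}, who named $\theta$ the contact angle and called the boundary capillary when $\theta$ is locally constant. They proved that a minimal Lagrangian disk with Legendrian capillary boundary is equatorial. Their conjecture on annuli was settled by Luo and Sun \cite{LS}.

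\begin{theorem}[Luo and Sun]\label{thm:LS}
Up to congruence and finite coverings, the Lagrangian catenoids are the only minimal Lagrangian annuli in $\B^4$ with Legendrian capillary boundary.
\end{theorem}

The capillary problem has since been solved completely. Gao, Luo, Ma and Yin \cite{GLMY} classified its solutions in all dimensions, together with the self-similar ones. A minimal Lagrangian surface with Legendrian capillary boundary, of any topology, is an equatorial disk or a finite cover of a Lagrangian catenoid.

Less is known when $\theta$ may vary. Gao, Ma and Yao \cite{GMY} showed that the surface is an equatorial disk if the Liouville form is trivial in $H^1(\Sigma,\partial\Sigma;\R)$. This covers disks, and exact surfaces with connected boundary. In particular the disk theorem of \cite{LWW} needs no angle condition, which raises two questions.
\begin{quote}
What are the minimal Lagrangian annuli with Legendrian boundary when nothing is assumed about the contact angle? Which other topological types occur?
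\end{quote}

In this paper we answer both. We first prove that every such annulus covers a Lagrangian catenoid or one of the explicit annuli $\Sigma_{m,n,H}$, where $m,n$ are coprime positive integers with $m<2n$ and $H>0$ (Theorem \ref{main:1}). The annulus $\Sigma_{m,n,H}$ has exactly $m(n-1)$ pairs of points with the same image, and its contact angle is constant on no boundary arc (Theorem \ref{main:2}). This contains Theorem \ref{thm:LS}. It also shows that the embedded annuli are the catenoids and one further family, $\Sigma_{1,1,H}$.

We then prove that orientability is the only restriction on the topology of an immersed solution (Theorem \ref{main:3}). Finally we construct embedded solutions of genus one with connected boundary, and embedded solutions with arbitrarily many boundary components (Theorem \ref{main:4}). So the exactness or capillarity assumed in \cite{GMY} for connected boundaries cannot be dropped, and the bound of two boundary components in \cite{GLMY} fails without capillarity. When $\chi(\Sigma)\le-2$, the immersions of Theorem \ref{main:3} are coverings of two basic examples. We do not determine all topological types of embedded solutions.

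The conjecture of \cite{LWW} was modelled on that of Fraser and Li \cite{FL} about free boundary minimal annuli in $\B^3$. There the critical catenoid is the only embedded example, by recent work of Parise and Zhu \cite{PZ}, while Fern\'andez, Hauswirth and Mira \cite{FHM} found non-rotational immersed ones. In our problem even embeddedness does not force rotational symmetry.

The proof of Theorem \ref{thm:LS} rests on the boundary curves being great circles, which is false here. We start instead from the Liouville form, whose harmonicity is also the basis of \cite{GMY}. On an annulus it provides a flat coordinate in which the immersion solves a Hill equation. The boundary condition says that an imaginary translation acts on the potential as a Darboux transformation. Elliptic potentials with this property are known (see Tovbis \cite{Tov}), and a closely related equation describes travelling intermediate long waves, for which Albert and Toland \cite{AT} proved uniqueness in the solitary case. Our main step is a count of zeros showing that the periodic potential has at most one spectral gap. The theorems of Borg and Hochstadt then identify it.

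Section 2 derives the Hill equation and proves the one-gap property. Section 3 contains the examples, the main results and their proofs.

\section{Properties of the Legendrian boundary and its Hill equation}

As in \cite{LS}, we identify $\R^4$ with $\C^2$ in such a way that $J(z^1,z^2)=(-\bar z^2,\bar z^1)$. The word holomorphic always refers to multiplication by $i$, not to $J$. Then $\langle JX,Y\rangle=\re\det(X,Y)$, and $SU(2)$ acts by congruences. Holomorphic curves are minimal Lagrangian, and every connected minimal Lagrangian surface is congruent to a holomorphic curve \cite{CM,HL}. Hence $\Sigma$ is orientable, and we may assume that $X=F=(f,g)$ is holomorphic. The boundary is Legendrian exactly when the holomorphic one-form
\[
\alpha=\det(F,\dif F)=f\dif g-g\dif f
\]
is purely imaginary along $\partial\Sigma$. By the maximum principle, $\abs F<1$ in the interior.

Until the end of the proof of Proposition \ref{prop:gap}, $\Sigma$ is a minimal Lagrangian annulus with Legendrian boundary. We write $\Sigma=S/L\Z$, where $S=\{z=x+iy:\abs y\le T\}$.

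\begin{lem}\label{lem:normal}
After multiplying $z$ by a nonzero real number, $\alpha=-i\dif z$. The function $u=-\log\abs F^2$ is even in $y$ and satisfies
\begin{equation}\label{eq:liouville}
\Delta u+4e^{2u}=0\ \text{ in }\Sigma,\qquad u=0\ \text{ on }\partial\Sigma .
\end{equation}
Moreover $F''=VF$, where $V=u_z^2-u_{zz}$ is holomorphic, $L$-periodic and real on $\R$. The function $k(x)=-\frac12u_y(x,T)$ is positive, equals $\tan\theta$ on $y=T$, and satisfies
\begin{equation}\label{eq:V}
V(x\pm iT)=-1-k^2\mp ik'.
\end{equation}
\end{lem}

\begin{proof}
The real part of $\alpha/\dif z$ is harmonic and vanishes on $\partial\Sigma$, so $\alpha/\dif z$ is an imaginary constant. If it were zero, $F$ would be a covering of a flat disk, which is impossible for an annulus. So we may normalize $\det(F,F')=-i$. In particular $F$ has no zeros, and $\Delta\log\abs F^2=4\abs{\det(F,F')}^2/\abs F^4$ gives \eqref{eq:liouville}. Also $u>0$ in the interior, and $k>0$ by Hopf's lemma.

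Evenness follows from the method of moving planes \cite{BN}. For $0\le t<T$, the function $w_t(x,y)=u(x,2t-y)-u(x,y)$ solves a linear equation with bounded coefficients on $\{t\le y\le T\}$. It vanishes on $y=t$, and is positive on $y=T$ if $t>0$. The maximum principle in domains of small measure gives $w_t\ge0$ for $t$ near $T$. Together with the strong maximum principle, it shows that the set of $t\in(0,T)$ with $w_t\ge0$ is open, and this set is clearly closed. So $w_0\ge0$, and replacing $y$ by $-y$ gives $w_0=0$.

Since $\det(F,F'')=0$, we have $F''=VF$ with $V$ holomorphic. Differentiating $\abs F^2=e^{-u}$ twice in $z$ gives $V=u_z^2-u_{zz}$, which is real on $\R$ by evenness. On $y=T$ we have $u_x=u_{xx}=0$ and $u_{yy}=-4$, so $u_z=ik$ and $u_{zz}=1+ik'$. Together with $V(\bar z)=\overline{V(z)}$, this proves \eqref{eq:V}. Finally, on $y=T$, expanding $F'$ in the unitary basis $F,JF$ gives $F'=-ikF-iJF$. Thus $F_y=kF+JF$ and $\tan\theta=k$.
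\end{proof}

For $E\in\C$, let $\mathcal S_E$ be the two-dimensional space of holomorphic solutions on $S$ of Hill's equation
\[
-\psi''+V\psi=E\psi .
\]

\begin{lem}\label{lem:darboux}
There is a linear map $D=D(E):\mathcal S_E\to\mathcal S_E$, commuting with translation by $L$, such that
\[
(D\psi)(x-iT)=k(x)\psi(x+iT)-i\psi'(x+iT).
\]
Its determinant is $-1-E$. The function $\tau(E)=\frac12\operatorname{tr}D(E)$ is entire, and
\begin{equation}\label{eq:tau}
\tau(-\mu^2)=\mu\sin(2T\mu)+O\big(e^{2T\abs{\im\mu}}\big),\qquad\abs\mu\to\infty .
\end{equation}
\end{lem}

\begin{proof}
Put $\phi(x)=\psi(x+iT)$ and $\chi=\phi'+ik\phi$. By \eqref{eq:V},
\begin{equation}\label{eq:factor}
\chi'-ik\chi=-(1+E)\phi .
\end{equation}
Applying $\frac{\dif}{\dif x}+ik$ gives $\chi''=(V(x-iT)-E)\chi$. So $-i\chi$ is the restriction to $y=-T$ of a unique element $D\psi$ of $\mathcal S_E$. Since $k$ is $L$-periodic, $D$ commutes with the translation.

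Let $E=-\mu^2$, and let $\eta_1,\eta_2$ solve $-\eta''-V(iy)\eta=\mu^2\eta$ with Cauchy data $(1,0)$ and $(0,1)$ at $y=-T$. In the coordinates $(\psi(-iT),\psi'(-iT))$, equation \eqref{eq:factor} gives
\[
D=\begin{pmatrix}k(0)&-i\\ i(k(0)^2+1+E)&k(0)\end{pmatrix}
\begin{pmatrix}\eta_1&i\eta_2\\-i\eta_1'&\eta_2'\end{pmatrix}\bigg|_{y=T}.
\]
Hence $\det D=-1-E$ and $2\tau=k(0)(\eta_1+\eta_2')-\eta_1'-(k(0)^2+1+E)\eta_2$, which is entire in $E$. The standard estimates for complex potentials \cite[Chapter 1]{PT} say that, at $y=T$, each of
\[
\eta_1,\qquad\eta_2',\qquad\eta_1'+\mu\sin(2T\mu),\qquad\mu^2\eta_2-\mu\sin(2T\mu)
\]
is $O(e^{2T\abs{\im\mu}})$. This proves \eqref{eq:tau}.
\end{proof}

We use three facts about the operator $-\frac{\dif^2}{\dif x^2}+V$ on $\R$, for a smooth real $L$-periodic $V$. For the first two see \cite{Eas}.
\begin{enumerate}
\item[(F1)] The spectrum is $[E_0,\infty)$ with some open intervals, the gaps, removed. The point $E_0$ and the endpoints of the gaps are all distinct, and are called band edges. At a band edge, translation by $L$ acts on the solutions as a nontrivial Jordan block with a real eigenvector.
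\item[(F2)] For $E\le E_0$ there is a positive solution $\psi_E$ with $\psi_E(0)=1$ and $\psi_E(x+L)=e^{\sigma L}\psi_E(x)$, where $\sigma=\sigma(E)\ge0$. It spans the corresponding eigenspace of the translation. Both $\psi_E$ and $\sigma$ are continuous in $E$, with $\sigma(E_0)=0$ and $\sigma(E)-\sqrt{-E}\to0$ as $E\to-\infty$.
\item[(F3)] If there is no gap, $V$ is constant (Borg \cite{Borg}). If there is exactly one gap, then $V(x)=2\wp(x-x_0+\omega_3)+B$, where $x_0,B\in\R$ and $\wp$ has half-periods $\omega_1\in\R$ and $\omega_3\in i\R$ (Hochstadt \cite{Hoc}). In that case the largest band edge is $B-\wp(\omega_3)$.
\end{enumerate}

\begin{prop}\label{prop:gap}
The potential $V$ of Lemma \ref{lem:normal} has at most one gap, and all its band edges lie in $(-\infty,-1]$.
\end{prop}

\begin{proof}
We count the zeros of the entire function $\Phi(E)=\tau(E)^2+1+E$. They are the values of $E$ at which $D(E)$ has a double eigenvalue.

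\emph{Step 1: band edges are zeros.} At a band edge, $D$ commutes with a nontrivial Jordan block, so $\Phi=0$.

Now let $E$ be a band edge or let $E\le E_0$, and let $\psi$ be the real solution given by (F1) or (F2). It spans an eigenspace of the translation, so $D\psi=\Lambda\psi$ for some $\Lambda\in\C$. As $\psi(\bar z)=\overline{\psi(z)}$, the function $\phi(x)=\psi(x+iT)$ satisfies
\begin{equation}\label{eq:dirac}
k\phi-i\phi'=\Lambda\bar\phi .
\end{equation}
Substituting $\chi=i\Lambda\bar\phi$ in \eqref{eq:factor} gives $\abs\Lambda^2=-1-E$. This proves the second assertion. It also shows that the eigenvalues of $D$ are $\Lambda$ and $\bar\Lambda$, so
\begin{equation}\label{eq:Phi}
\Phi(E)=-(\im\Lambda)^2\le0\qquad\text{for }E\le E_0 .
\end{equation}

\emph{Step 2: the argument of $\Lambda$.} Let $E\le E_0$ and $\psi=\psi_E$. By uniqueness for the real-linear equation \eqref{eq:dirac}, $\phi$ has no zeros. Writing $\phi=\abs\phi e^{i\beta}$, we get
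\begin{equation}\label{eq:beta}
\beta'=\re\big(\Lambda e^{-2i\beta}\big)-k .
\end{equation}
The integer $(\beta(L)-\beta(0))/2\pi$ is continuous in $E$, hence constant. For very negative $E$ we have $\abs\Lambda>\max k$. Then $\beta$ can cross the levels where $\Lambda e^{-2i\beta}=\abs\Lambda$ only upwards, and those where $\Lambda e^{-2i\beta}=-\abs\Lambda$ only downwards, so $\beta$ is bounded. Therefore $\beta$ is $L$-periodic for every $E\le E_0$.

It follows that the holomorphic function $e^{-\sigma z}\psi_E$ on $S/L\Z$ has winding number zero along both boundary circles, so it has no zeros. Take the branch of $\log\psi_E$ which is real on $\R$, and choose $\beta(x)=\im\log\psi_E(x+iT)$. This choice is continuous in $E$. The mean of $\log\psi_E-\sigma z$ over a horizontal period is independent of $y$ and is real for $y=0$. Hence $\beta$ has mean value $\sigma T$.

A periodic $C^1$ function takes each of its values at some point where its derivative is nonnegative. Since $k>0$, equation \eqref{eq:beta} therefore gives $\re(\Lambda e^{-2i\beta(x)})>0$ for all $x$. So $\Lambda\ne0$, and $\Lambda$ has a unique argument $\Theta(E)$ with $\abs{\Theta(E)-2\beta(x)}<\pi/2$ for all $x$. The function $\Theta$ is continuous, and averaging in $x$ gives
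\begin{equation}\label{eq:Theta}
\abs{\Theta(E)-2T\sigma(E)}<\frac\pi2 .
\end{equation}

\emph{Step 3: the count.} Let $N$ be a large integer and $R_N=(N\pi/2T)^2$. By \eqref{eq:tau},
\[
\Phi(-\mu^2)=-\mu^2\cos^2(2T\mu)+O\big(\abs\mu e^{4T\abs{\im\mu}}\big).
\]
On $\abs\mu=N\pi/2T$ we have $\abs{\cos(2T\mu)}\ge ce^{2T\abs{\im\mu}}$ with $c>0$ independent of $N$. By Rouch\'e's theorem, $\Phi$ has exactly $2N+1$ zeros in $\abs E<R_N$, counted with multiplicity.

By \eqref{eq:Theta} and (F2), $\Theta(E_0)<\pi/2$ and $\Theta(-R_N)>(N-1)\pi$. So $\Theta$ takes the values $\pi,2\pi,\dots,(N-1)\pi$ in $(-R_N,E_0)$. By \eqref{eq:Phi}, these give $N-1$ zeros of $\Phi$, each of even order. At most three zeros remain in $[E_0,-1]$. By Step 1 there are at most three band edges, and hence at most one gap.
\end{proof}

For other topological types we shall pass from \eqref{eq:liouville} back to a surface, by a form of Liouville's classical representation. The matrices
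\[
e_1=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\qquad e_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad e_3=\begin{pmatrix}-i&0\\0&i\end{pmatrix}
\]
multiply like the quaternion units. We write $*\dif u=u_x\dif y-u_y\dif x$.

\begin{lem}\label{lem:converse}
Let $\Sigma$ be a compact bordered Riemann surface. Let $\dif z=\dif x+i\dif y$ be a holomorphic one-form on $\Sigma$, not necessarily exact, which is real along $\partial\Sigma$ and has no interior zeros. Let $u\in C^\infty(\Sigma)$ solve \eqref{eq:liouville} for the metric $\abs{\dif z}^2$. Then
\[
\Omega=e^u(e_1\dif x+e_2\dif y)+\tfrac12e_3*\!\dif u
\]
is flat. If its holonomy is trivial and $G:\Sigma\to SU(2)$ solves $\dif G=G\Omega$, then $F=e^{-u/2}G\binom10$ is a minimal Lagrangian immersion into $\B^4$ with Legendrian boundary.
\end{lem}

\begin{proof}
A direct calculation gives $\dif\Omega+\Omega\wedge\Omega=\frac12(\Delta u+4e^{2u})e_3\dif x\wedge\dif y=0$ and
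\begin{equation}\label{eq:dF}
\dif F=e^{-u/2}G\begin{pmatrix}-\partial u\\-ie^u\dif z\end{pmatrix}.
\end{equation}
So $F$ is holomorphic, $\alpha=-i\dif z$ and $\abs F^2=e^{-u}$. Since $u$ is superharmonic and not identically zero, $u>0$ inside and $\dif u\ne0$ on $\partial\Sigma$. Thus $\dif F$ never vanishes.
\end{proof}

\section{Main results and proofs}

We first describe the annuli that appear in the classification.

\begin{eg}[Lagrangian catenoids]
For $0<\lambda<\frac12$, the Lagrangian catenoid is $\Sigma_\lambda=\{(z^1,z^2)\in\B^4:z^1z^2=\lambda\}$. It is embedded and its contact angle is locally constant \cite{LWW,LS}.
\end{eg}

\begin{eg}[Elliptic annuli]\label{eg:elliptic}
Fix $H>0$. Let $\wp$ be the Weierstrass function of the lattice $\pi\Z+2iH\Z$, and let
\[
\vartheta(z)=\sum_{j\in\Z}(-1)^je^{-2Hj^2+2ijz},\qquad
\vartheta_1(z)=2\sum_{j\ge0}(-1)^je^{-2H(j+1/2)^2}\sin(2j+1)z
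\]
be the Jacobi functions $\vartheta_4$ and $\vartheta_1$. The classical formulas used below are in \cite[Chapters XXI and XXIII]{WW}. The function $\vartheta$ is even, $\pi$-periodic and positive on $\R$. Its zeros are simple and lie at $iH$ modulo the lattice, and
\begin{equation}\label{eq:shift}
\vartheta(z+iH)=ie^{H/2-iz}\vartheta_1(z),\qquad\vartheta(z+2iH)=-e^{2H-2iz}\vartheta(z).
\end{equation}
Put
\[
s(t)=-i\vartheta_1(it)=c_H\sinh t\prod_{j\ge1}\big(1-e^{2t-4jH}\big)\big(1-e^{-2t-4jH}\big),\qquad c_H>0 .
\]
The product shows that $s$ is odd, positive and strictly log-concave on $(0,2H)$, and negative on $(2H,4H)$. It also shows that $e^{-t}s(t)$ is symmetric about $t=H$. Hence
\begin{equation}\label{eq:kappa}
\kappa=\frac{s'(a)}{s(a)}
\end{equation}
defines a bijection between $a\in(0,H)$ and $\kappa\in(1,\infty)$. The functions
\[
\psi_\pm(z)=e^{\pm i\kappa z}\,\frac{\vartheta(z\pm ia)}{\vartheta(z)}
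\]
are Hermite's solutions of the Lam\'e equation
\begin{equation}\label{eq:lame}
\psi''=\big(2\wp(z+iH)+\wp(ia)\big)\psi .
\end{equation}
They are independent, since their zeros differ, and $\psi_-(z)=\psi_+(-z)=\overline{\psi_+(\bar z)}$. Their Wronskian is therefore a nonzero imaginary constant.

By log-concavity, $\log s(2T+a)-\log s(2T-a)-4\kappa T$ decreases from $+\infty$ to $-\infty$ as $T$ runs through $(a/2,H-a/2)$. So there are a unique $T$ in this interval and a unique $C>0$ with
\begin{equation}\label{eq:TC}
C^2e^{\pm2\kappa T}=\frac{s(a)\,s(2T\pm a)}{s(2a)\,s(2T)} .
\end{equation}

Now let $m,n$ be coprime positive integers with $m<2n$. Take $\kappa=2n/m$, and define $a,T,C$ by \eqref{eq:kappa} and \eqref{eq:TC}. Since $\psi_\pm(z+\pi)=e^{\pm i\kappa\pi}\psi_\pm(z)$, the map
\[
F=C(\psi_+,\psi_-):\{\abs{\im z}\le T\}/m\pi\Z\longrightarrow\C^2
\]
is well defined. We denote it by $\Sigma_{m,n,H}$. For this map $\alpha$ is a nonzero imaginary multiple of $\dif z$, and $\abs F=1$ on the boundary by the next lemma. Thus $\Sigma_{m,n,H}$ is a minimal Lagrangian annulus in $\B^4$ with Legendrian boundary.
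\end{eg}

\begin{lem}\label{lem:theta}
Let $a,T\in(0,H)$ and $C>0$. Then $C^2(\abs{\psi_+}^2+\abs{\psi_-}^2)=1$ on the line $\im z=T$ if and only if $a/2<T<H-a/2$ and \eqref{eq:TC} holds.
\end{lem}

\begin{proof}
Put $P_t(x)=\vartheta(x+it)\vartheta(x-it)$. The condition reads
\begin{equation}\label{eq:bc}
C^2e^{2\kappa T}P_{T-a}+C^2e^{-2\kappa T}P_{T+a}=P_T .
\end{equation}
The addition formulas give
\begin{align}
\vartheta(0)^2P_t(x)&=\vartheta(it)^2\vartheta(x)^2+s(t)^2\vartheta_1(x)^2,\label{eq:add}\\
\vartheta(0)^2s(t'+t)s(t'-t)&=\vartheta(it)^2s(t')^2-\vartheta(it')^2s(t)^2.\notag
\end{align}
So all the $P_t$ lie in one plane, in which $\det(P_t,P_{t'})$ is a fixed nonzero multiple of $s(t'+t)s(t'-t)$. Hence $P_{T-a}$ and $P_{T+a}$ are independent, and Cramer's rule gives
\[
s(a)s(2T+a)P_{T-a}+s(a)s(2T-a)P_{T+a}=s(2a)s(2T)P_T .
\]
Thus \eqref{eq:bc} is equivalent to \eqref{eq:TC}. Finally, \eqref{eq:TC} forces $s(2T\pm a)>0$, that is, $a<2T<2H-a$.
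\end{proof}

\begin{theorem}\label{main:1}
Every annulus type minimal Lagrangian surface in $\B^4$ with Legendrian boundary on $\Sp^3$ is congruent to a finite cover of a Lagrangian catenoid $\Sigma_\lambda$ or of an elliptic annulus $\Sigma_{m,n,H}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:gap} and (F3), there are two cases.

Suppose first that $V$ is constant. By \eqref{eq:V}, $V=-\kappa^2$ with $\kappa>1$, so $F=v_+e^{i\kappa z}+v_-e^{-i\kappa z}$ with $v_\pm\in\C^2$. Since $\abs F$ is constant on $y=T$, the vectors $v_\pm$ are Hermitian orthogonal. Since $\abs F$ is even in $y$, they have the same length. Also $\det(F,F')=-i$ gives $\det(v_+,v_-)=1/(2\kappa)$. So up to $SU(2)$ we have $F=(2\kappa)^{-1/2}(e^{i\kappa z},e^{-i\kappa z})$, which covers $\Sigma_{1/(2\kappa)}$.

Suppose now that $V$ has one gap. After a real translation and a positive dilation of $z$, we have $V=2\wp(z+iH)+B$ for a lattice $\pi\Z+2iH\Z$. The Wronskian $\det(F,F')$ is still an imaginary constant. As $V$ has no pole in $S$, we have $T<H$. All band edges are negative, so $B<\wp(iH)$. Since $\wp(it)$ increases from $-\infty$ to $\wp(iH)$ on $(0,H]$, we have $B=\wp(ia)$ for a unique $a\in(0,H)$. By \eqref{eq:lame},
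\[
F=v_+\psi_++v_-\psi_-,\qquad v_\pm\in\C^2 .
\]
Evenness gives $0=\abs{F(z)}^2-\abs{F(\bar z)}^2=(\abs{v_+}^2-\abs{v_-}^2)(\abs{\psi_+}^2-\abs{\psi_-}^2)$. Hence $\abs{v_+}=\abs{v_-}=:C$.

Let $c$ be the Hermitian product of $v_+$ and $v_-$. Multiplying $\abs{F(x+iT)}^2=1$ by $P_T(x)$ gives
\[
\big(C^2e^{2\kappa T}P_{T-a}+C^2e^{-2\kappa T}P_{T+a}-P_T\big)+cK_++\bar cK_-=0,
\]
where $K_\pm(x)=e^{\pm2i\kappa x}\vartheta(x+iT\pm ia)\vartheta(x-iT\pm ia)$. This is an identity between entire functions of $x$. By \eqref{eq:shift}, the operator $h(x)\mapsto e^{4ix-4H}h(x+2iH)$ fixes every $P_t$ and multiplies $K_\pm$ by $e^{\pm4(a-\kappa H)}$. Since $a<\kappa H$, the three eigenvalues are distinct. So $c=0$ and \eqref{eq:bc} holds, and Lemma \ref{lem:theta} shows that $T$ and $C$ are those of \eqref{eq:TC}.

Thus $F$ differs from $C(\psi_+,\psi_-)$ by a unitary matrix. Its determinant is a quotient of two imaginary Wronskians, hence is $\pm1$. The substitution $z\mapsto-z$ exchanges $\psi_+$ and $\psi_-$, so we may assume that the matrix is in $SU(2)$.

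Finally, $L$ is a period of $V$, so $L=j\pi$ for an integer $j$. It is a period of $F$, so $\kappa j\in2\Z$. Therefore $\kappa=2n/m$ with $m,n$ coprime and $m\mid j$, and $\kappa>1$ means $m<2n$.
\end{proof}

\begin{theorem}\label{main:2}
The annuli $\Sigma_{m,n,H}$ are pairwise non-congruent, and their contact angle is constant on no boundary arc. The annulus $\Sigma_{m,n,H}$ has exactly $m(n-1)$ unordered pairs of distinct points with the same image, all on the circle $\im z=0$.
\end{theorem}

\begin{proof}
A congruence preserves $\abs F$, the conformal structure and the Liouville form $\re\alpha$. It therefore changes the normalized coordinate of Lemma \ref{lem:normal} only by $x\mapsto\pm x+\mathrm{const}$, and preserves $V|_\R$ up to this change. By \eqref{eq:lame}, $V$ determines $H$ and $a$, and hence $\kappa=2n/m$.

If $\theta$ were constant on an arc of $y=T$, then so would be $k$, and $V$ would be constant by \eqref{eq:V}. The line $y=-T$ is handled by the symmetry $z\mapsto-z$.

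To count the double points, write $F=(f,g)=C(\psi_+,\psi_-)$. The quotient $f/g$ is holomorphic for $0\le y\le H$, and its modulus is $\pi$-periodic. This modulus is $1$ on $y=0$ and, by \eqref{eq:shift}, it is $e^{2(a-\kappa H)}<1$ on $y=H$. By the maximum principle and the symmetry $z\mapsto-z$,
\begin{equation}\label{eq:real}
\abs{f(z)}=\abs{g(z)}\ \text{ and }\ \abs{\im z}\le T\quad\Longrightarrow\quad z\in\R .
\end{equation}

By \eqref{eq:add}, $fg=C^2P_a/\vartheta^2$ is an even elliptic function of order two for $\pi\Z+2iH\Z$. Since $T<H$, the equality $F(z_1)=F(z_2)$ forces $z_2=\pm z_1+j\pi$ with $j\in\Z$. With the plus sign we need $e^{i\kappa j\pi}=1$, so $m\mid j$ and the two points coincide.

With the minus sign, $F(j\pi-z)=(e^{i\kappa j\pi}g(z),e^{-i\kappa j\pi}f(z))$, so the condition is
\begin{equation}\label{eq:double}
f(z_1)=e^{i\kappa j\pi}g(z_1).
\end{equation}
By \eqref{eq:real}, $z_1$ is real. On $\R$ we have $g=\bar f$, and $\arg f$ is strictly monotone because the Wronskian does not vanish. The loop $x\mapsto\vartheta(x+ia)$ has winding number zero, as one sees by deforming $a$ to $0$. So $\arg f$ increases by $\kappa m\pi=2\pi n$ around $\R/m\pi\Z$, and \eqref{eq:double} has exactly $2n$ solutions. Two of them are the fixed points of $z\mapsto j\pi-z$, and the others form $n-1$ pairs. The $m$ residues of $j$ modulo $m$ give different pairs.
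\end{proof}

Since $n=1$ forces $m=1$, we obtain the following.

\begin{cor}
Up to congruence, the embedded minimal Lagrangian annuli in $\B^4$ with Legendrian boundary are exactly the catenoids $\Sigma_\lambda$, $0<\lambda<\frac12$, and the annuli $\Sigma_{1,1,H}$, $H>0$. An immersed one whose contact angle is constant on some boundary arc is a finite cover of a catenoid.
\end{cor}

As $H\to\infty$ we have $\vartheta\to1$ and $s/c_H\to\sinh$. For $\kappa=2$, equations \eqref{eq:kappa} and \eqref{eq:TC} then give $\tanh a\to\frac12$, $\tanh2T\to1/\sqrt3$ and $C^2\to\frac14$. So the new embedded family branches off the catenoid $\Sigma_{1/4}$.

We now turn to other topological types.

\begin{theorem}\label{main:3}
A compact connected surface with nonempty boundary has a minimal Lagrangian immersion into $\B^4$ with Legendrian boundary on $\Sp^3$ if and only if it is orientable.
\end{theorem}

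\begin{proof}
Necessity was noted in Section 2, and the disk and the annulus occur. We construct a pair of pants and a one-holed torus by Lemma \ref{lem:converse}, and then take coverings.

\emph{Step 1: two thin flat surfaces.} Let $\delta>0$ be small and let $\ell_0,\ell_1\in[\pi/8,7\pi/8]$. All constants below are independent of these parameters. Take a rectangle $R_0=[-\ell_0,\ell_0]\times[-2\delta,2\delta]$ and two copies $R_\pm$ of $[-\ell_1,\ell_1]\times[-\delta,\delta]$. By translations, glue the left sides of $R_+$ and $R_-$ to the upper and lower halves of the right side of $R_0$. Then glue the right sides of $R_+$ and $R_-$ to the left side of $R_0$ in one of two ways:
\begin{itemize}
\item to its upper and lower halves respectively, giving a pair of pants $\Sigma^{(2)}$;
\item to its lower and upper halves respectively, giving a one-holed torus $\Sigma^{(3)}$.
\end{itemize}
The midpoints of the vertical sides of $R_0$ become boundary points of angle $2\pi$, which we call tips. At a tip $z_0$ we use $\sqrt{z-z_0}$ as a chart. Each $\Sigma^{(j)}$ is then a smooth bordered Riemann surface, and $\dif z$ is real along its boundary and vanishes only at the tips.

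Let $\rho$ be the isometry $(x,y)\mapsto(x,-y)$, which preserves $R_0$ and exchanges $R_\pm$. Let $\iota$ be the isometry which acts on each rectangle by $(x,y)\mapsto(-x,y)$ if $j=2$, and by $(x,y)\mapsto(-x,-y)$ if $j=3$.

\emph{Step 2: the solution.} Put $W=\frac12(4\delta^2-y^2)$ on $R_0$ and $W=\frac12(4\delta^2-(y+\delta b_\pm(x))^2)$ on $R_\pm$. Here $b_\pm$ takes values in $[-1,1]$, has two uniformly bounded derivatives, and near each end equals the constant $1$ or $-1$ that makes $W$ smooth. Then $0\le W\le2\delta^2$ and $-\Delta W=1+O(\delta^2)$. So the Dirichlet Green operator $\mathcal G$ has norm $O(\delta^2)$ on continuous functions.

Hence $u\mapsto\mathcal G(4e^{2u})$ is a contraction of $\{0\le u\le1\}$. Its fixed point is a smooth solution of \eqref{eq:liouville} with $u=O(\delta^2)$. By uniqueness, $u$ is invariant under $\rho$ and $\iota$, so
\begin{equation}\label{eq:sym}
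\rho^*\Omega=e_1\Omega e_1^{-1},\qquad\iota^*\Omega=e_j\Omega e_j^{-1}.
\end{equation}
Stretching the rectangles horizontally, away from their vertical sides, transfers the problem to a fixed surface on which the coefficients vary smoothly with $(\ell_0,\ell_1)$. Thus $u$ depends continuously on $(\ell_0,\ell_1)$ in $C^1$.

\emph{Step 3: the holonomy.} Let $\gamma$ be the path that runs from the centre $o$ of $R_0$ to $(\ell_0-\delta,0)$, then up to $(\ell_0-\delta,\delta)$, and then horizontally to the centre of $R_+$. It stays at distance at least $\delta$ from the boundary, so $\abs{\dif u}=O(\delta)$ along it by the interior gradient estimate. On its first segment $*\dif u=-u_y\dif x=0$, by symmetry.

On $R_+$, the function $v(x,y)=u(x,y)-u(x,-y)$ vanishes for $y=\pm\delta$, and both $v$ and $\Delta v$ are $O(\delta^2)$. Comparison with a multiple of
\[
\delta^2\big(e^{(x-\ell_1)/\delta}+e^{-(x+\ell_1)/\delta}\big)\cos(y/\delta)+\delta^2(\delta^2-y^2),
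\]
followed by the gradient estimate, gives $u_y(x,0)=O(\delta e^{-(\ell_1-\abs x)/\delta}+\delta^3)$. Altogether, the pullback of $*\dif u$ to $\gamma$ has $L^1$ norm $O(\delta^2)$.

Solve $\dif G=G\Omega$ along $\gamma$ with $G(o)=1$, and let $U=U_0+U_1e_1+U_2e_2+U_3e_3$ be the final value. Then
\begin{align*}
U&=e^{\ell_0e_1}e^{\delta e_2}e^{\ell_1e_1}+O(\delta^2)\\
&=\cos(\ell_0+\ell_1)+\sin(\ell_0+\ell_1)e_1+\delta\cos(\ell_0-\ell_1)e_2+\delta\sin(\ell_0-\ell_1)e_3+O(\delta^2).
\end{align*}
The loop $\gamma\cdot\iota(\gamma)^{-1}$ and its image under $\rho$ generate $\pi_1(\Sigma^{(j)},o)$. By \eqref{eq:sym}, the holonomy is trivial if $U$ commutes with $e_j$. For $j=2$ and $j=3$ respectively, this asks for a zero of
\begin{align*}
(U_1,U_3/\delta)&=\big(\sin(\ell_0+\ell_1),\ \sin(\ell_0-\ell_1)\big)+O(\delta),\\
(U_1,U_2/\delta)&=\big(\sin(\ell_0+\ell_1),\ \cos(\ell_0-\ell_1)\big)+O(\delta).
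\end{align*}
The leading terms have nondegenerate zeros at $(\pi/2,\pi/2)$ and $(3\pi/4,\pi/4)$ respectively. By the Brouwer degree, for small $\delta$ the continuous maps on the left have zeros within $O(\delta)$ of these points. Lemma \ref{lem:converse} now gives immersions of $\Sigma^{(2)}$ and $\Sigma^{(3)}$.

\emph{Step 4: coverings.} A surface of genus zero with $r\ge3$ boundary components is a cyclic cover of $\Sigma^{(2)}$ of degree $r-2$. For genus $p\ge1$ and $r\ge1$, put $d=2p-2+r$. Consider the $d$-sheeted cover of $\Sigma^{(3)}$ on which the two standard generators act by
\[
(1\ 2\ \cdots\ d)\qquad\text{and}\qquad(1\ 2)(3\ 4)\cdots(2p-3\ \ 2p-2),
\]
the second being the identity if $p=1$. This cover is connected. The commutator consists of one cycle of length $2p-1$ and $r-1$ further fixed points, so the cover has $r$ boundary components. Its Euler characteristic is $-d$, so its genus is $p$.
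\end{proof}

\begin{theorem}\label{main:4}
There are embedded minimal Lagrangian surfaces in $\B^4$ with Legendrian boundary on $\Sp^3$ of the following types:
\begin{enumerate}
\item[(1)] genus one, with connected boundary;
\item[(2)] genus $(r-1)(r-2)/2$, with $r$ boundary components, for every $r\ge3$ with $r\ne4$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
We show that the immersion $F=(f,g)$ of $\Sigma^{(3)}$ constructed above, with $G(o)=1$, is injective for small $\delta$. Rescale lengths by $\delta^{-1}$ and $u$ by $\delta^{-2}$. Boundary Schauder estimates, applied in the square root charts at the tips, then bound all derivatives of $u$ uniformly. In the original scale, it follows that $\int\abs{\dif u}=O(\delta^2)$ along any segment of length $O(\delta)$. Together with Step 3, and with $t=x+\ell_1$ on $R_\pm$, this gives
\begin{equation}\label{eq:G}
G=e^{xe_1}e^{ye_2}+O(\delta^2)\ \text{ on }R_0,\qquad
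G=e^{\ell_0e_1}e^{\pm\delta e_2}e^{te_1}e^{ye_2}+O(\delta^2)\ \text{ on }R_\pm .
\end{equation}

We first separate $R_+$ from $R_-$. Put $Q=f^2-g^2$ and $h=\im Q$. By \eqref{eq:sym}, $h\circ\rho=-h$ and $h\circ\iota=h$. The quadratic form $(z^1)^2-(z^2)^2$ is invariant under $e^{xe_1}$, so \eqref{eq:G} gives $h=2\delta\sin2t+O(\delta^2)$ on $R_+$. Since $\ell_1=\pi/4+O(\delta)$, there is a constant $M$ such that $h>0$ on $R_+$ for $M\delta\le t\le\ell_1$.

For $t\le M\delta$, extend the coordinates of $R_0$ across its right side, and put $\varphi=8\delta^2-2y^2-u$. Within distance $O(\delta)$ of the right tip, \eqref{eq:dF} and \eqref{eq:G} give
\[
\dif Q=\big(-2+O(\delta^2)\big)\partial u+\big(4iy+O(\delta^2)\big)\dif z
=2\partial\varphi+O(\delta^2)\partial u+O(\delta^2)\dif z .
\]
Rescale about this tip and let $\delta\to0$. The surface converges to the strip $\abs y\le2$ slit along $[0,\infty)$. The functions $\delta^{-2}\varphi$ converge smoothly on compact sets to the unique bounded harmonic function $\hat\varphi$ that equals $0$ on $y=\pm2$ and $8$ on the slit. Hence $\delta^{-2}h$ converges in $C^1$ on compact sets, in the square root chart at the tip, to the harmonic conjugate $\hat h$ of $\hat\varphi$ that vanishes on $(-\infty,0]$.

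By uniqueness and reflection, $\hat\varphi+i\hat h$ is the conformal map of $\{0<y<2\}$ onto the half-strip $\{0<\re w<8,\ \im w>0\}$ that sends $-\infty,0,+\infty$ to $0,8,\infty$. So $\hat h>0$ on the closed upper half of the slit strip, away from $(-\infty,0]$, and $\dif\hat h\ne0$ at the tip. As $h$ is odd under $\rho$, it follows that for small $\delta$ we have $h>0$ on $R_+\cap\{t\le M\delta\}$, except at the tip. Using $\iota$ and $\rho$, we conclude that $\pm h>0$ on $R_\pm$, except at the tips.

Now suppose that $F(p_1)=F(p_2)$ with $p_1\ne p_2$, so that $G(p_1)=G(p_2)$. The tips belong to $R_0$. By the sign of $h$, either both points lie in the same rectangle, or one of them lies in $R_0$. By \eqref{eq:G} and $2\ell_0+2\ell_1=2\pi+O(\delta)$, they are joined by a path of length $O(\delta)$. We can take this path to be one segment, or two segments meeting at a tip whose directions lie in a common closed quadrant. Along it $G$ varies by $O(\delta)$, and
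\[
\dif\big(Ge_3G^{-1}\big)=2e^uG(e_1\dif y-e_2\dif x)G^{-1}.
\]
So the velocity of $Ge_3G^{-1}$ has a positive component in a fixed direction. This contradicts $G(p_1)=G(p_2)$.
\end{proof}

\begin{proof}[Proof of (2)]
We smooth a union of $r$ lines through the origin. Let $(p,q)$ be the standard coordinates of $\C^2$, and put $w_\pm=p\pm q$ and
\[
A=\frac{w_+^r-w_-^r}{2r}=p^{r-1}q+O(q^3),\qquad Y=w_+w_-=p^2-q^2 .
\]
These polynomials are invariant under the group $\Gamma$ of the maps $(w_+,w_-)\mapsto(\zeta w_+,\zeta^{-1}w_-)$ with $\zeta^r=1$ and $(w_+,w_-)\mapsto(\zeta w_-,\zeta^{-1}w_+)$ with $\zeta^r=-1$. Its elements are unitary of determinant $\pm1$, so they preserve the Legendrian condition. It permutes the $r$ lines of $\{A=0\}$ transitively. The numbers $w_+^r$ and $-w_-^r$ are the roots of $Z^2-2rAZ-Y^r$. So a fibre of $(A,Y)$ has $2r$ points if $r^2A^2+Y^r\ne0$, and $r$ points if $r^2A^2+Y^r=0$ and $Y\ne0$.

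For $l=0,1$, let $\mathcal W_l$ be the Banach algebra of series $\sum_{j\in\Z}c_jt^j$ on $\abs t=1$ with $\sum(1+\abs j)^l2^{\abs j}\abs{c_j}<\infty$. Consider power series $a(\xi)=\sum a_j\xi^j$ and $b(\xi)$ with $a(t^2),b(t^2)\in\mathcal W_1$ and $b(0)\in\R$. We restrict $a$ as follows.
\begin{itemize}
\item If $r$ is odd, only the indices $j\ge(r-1)/2$ occur.
\item If $r$ is even, only $j=r/2-2$, $j=r/2-1$ and $j>r/2$ occur, and $a_{r/2-1}\in i\R$.
\end{itemize}
Since $r\ne4$, we have $a(0)=0$. For small $\varepsilon\in\R$ and small $a,b$, the implicit function theorem gives a unique $(p(t),q(t))\in\mathcal W_1^2$ near $(t,0)$ with
\[
A(p,q)=\varepsilon+a(t^2),\qquad Y(p,q)=t^2\big(1+b(t^2)\big).
\]
By uniqueness, $p(-t)=-p(t)$ and $q(-t)=(-1)^{r-1}q(t)$. With a dot denoting differentiation in $\arg t$, put
\[
\mathcal N(\varepsilon,a,b)=\big(\abs p^2+\abs q^2-1,\ \re(p\dot q-q\dot p)\big).
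\]
This is a smooth map, vanishing at the origin, into the space of pairs consisting of a real even element of $\mathcal W_1$ and a real element of $\mathcal W_0$ of parity $(-1)^r$. Its derivative in $(a,b)$ at the origin is
\[
(a,b)\longmapsto\Big(\re b(t^2),\ \re\sum_ji(2j-r)a_jt^{2j-r+2}\Big).
\]
The exponents $2j-r+2$ are $1,3,5,\dots$ for odd $r$ and $-2,0,4,6,\dots$ for even $r$, and $2j-r$ never vanishes. So this derivative is an isomorphism, and $\mathcal N=0$ has a solution $(a,b)=O(\varepsilon)$.

The map $\xi\mapsto\xi(1+b(\xi))$ sends the closed unit disk conformally onto a nearby closed domain $D_\varepsilon$. Define $h$ near $D_\varepsilon$ by $h(\xi(1+b(\xi)))=\varepsilon+a(\xi)$, so that $h(0)=\varepsilon$ and $h'=O(\varepsilon)$. For small $\varepsilon\ne0$, let
\[
\Sigma=\{(p,q):Y\in D_\varepsilon,\ A=h(Y)\}.
\]
By Rouch\'e's theorem, $r^2h(Y)^2+Y^r$ has $r$ zeros in $D_\varepsilon$. They are nonzero and tend to $0$ with $\varepsilon$. Differentiation shows that a multiple zero, or a singular point of $\Sigma$, would give one of these zeros with $rh=2Yh'$. This is impossible, because $h=\varepsilon(1+o(1))$ and $Yh'=o(\varepsilon)$ there. So $\Sigma$ is a smooth embedded holomorphic curve, and $Y:\Sigma\to D_\varepsilon$ has degree $2r$, with $r$ critical values having $r$ preimages each. Thus $\chi(\Sigma)=2r-r^2$.

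The curve $(p(t),q(t))$ covers $\partial D_\varepsilon$ twice, so $\partial\Sigma$ is its $\Gamma$-orbit. It consists of $r$ Legendrian circles in $\Sp^3$, close to $r$ distinct Hopf circles, and $\Sigma\subset\B^4$ by the maximum principle. Any two of these circles have linking number one, so two different components of $\Sigma$ would intersect. Hence $\Sigma$ is connected, and its genus is $(r-1)(r-2)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} J. P. Albert, J. F. Toland, On the exact solutions of the intermediate long-wave equation, Differential Integral Equations 7 (1994) 601--612.

\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991) 1--37.

\bibitem{Borg} G. Borg, Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe, Acta Math. 78 (1946) 1--96.

\bibitem{CM} B.-Y. Chen, J.-M. Morvan, G\'eom\'etrie des surfaces lagrangiennes de $\C^2$, J. Math. Pures Appl. 66 (1987).

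\bibitem{Eas} M. S. P. Eastham, The Spectral Theory of Periodic Differential Equations, Scottish Academic Press, 1973.

\bibitem{FHM} I. Fern\'andez, L. Hauswirth, P. Mira, Free boundary minimal annuli immersed in the unit ball, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{FL} A. Fraser, M. Li, Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary, J. Differential Geom. 96 (2014) 183--200.

\bibitem{GLMY} D. Gao, Y. Luo, H. Ma, J. Yin, Classification of compact Lagrangian self-similar submanifolds with Legendrian capillary boundary in the unit ball, arXiv:2608.14431.

\bibitem{GMY} D. Gao, H. Ma, Z. Yao, Relative Liouville rigidity for Lagrangian self-similar submanifolds with Legendrian boundary, arXiv:2606.24683.

\bibitem{HL} R. Harvey, H. B. Lawson, Calibrated geometries, Acta Math. 148 (1982) 47--157.

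\bibitem{Hoc} H. Hochstadt, On the determination of a Hill's equation from its spectrum, Arch. Rational Mech. Anal. 19 (1965) 353--362.

\bibitem{LWW} M. Li, G. Wang, L. Weng, Lagrangian surfaces with Legendrian boundary, Sci. China Math. 64 (2021); arXiv:1910.05397.

\bibitem{LS} Y. Luo, L. Sun, Rigidity theorems for minimal Lagrangian surfaces with Legendrian capillary boundary, arXiv:2007.03279.

\bibitem{PZ} D. Parise, J. J. Zhu, Uniqueness of free boundary minimal annuli, arXiv:2609.17512.

\bibitem{PT} J. P\"oschel, E. Trubowitz, Inverse Spectral Theory, Academic Press, 1987.

\bibitem{Tov} A. Tovbis, Meromorphic solutions to a differential-difference equation describing certain self-similar potentials, Nonlinearity 14 (2001).

\bibitem{WW} E. T. Whittaker, G. N. Watson, A Course of Modern Analysis, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
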